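# SYMMETRIC NUMERICAL SEMIGROUPS WHICH OCCUR ONLY ON SINGULAR RATIONAL CURVES

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a positive proportion of the symmetric numerical semigroups of large genus $g$ are not Weierstrass semigroups in any characteristic. The same holds for the quasi-symmetric semigroups and, for each fixed $c$, for those with last gap $2g-c$. The corresponding monomial curves are not smoothable. Every curve on which one of these semigroups occurs is rational and has a point of multiplicity $2g/3+O(1)$. In the symmetric case, for $g$ divisible by $3$, we determine all such curves.

## 1. Introduction.

Let $P$ be a non-singular point of a curve $X$. The pole orders of the functions regular on $X\setminus\{P\}$ form a numerical semigroup $H(P)$, whose genus $g$ is the arithmetic genus of $X$. Hurwitz asked which semigroups are *Weierstrass*, that is, arise with $X$ non-singular. Buchweitz [B] found the first necessary condition:

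**(BC):** for $n\ge2$, at most $(2n-1)(g-1)$ integers are sums of $n$ gaps.

This condition excludes no semigroup whose last gap is $2g-1$ (*symmetric*) or $2g-2$ (*quasi-symmetric*); see [O], [O-S]. In fact every symmetric semigroup occurs on a Gorenstein curve [S], so no argument valid for all Gorenstein curves can exclude one.

Stöhr [T1, Scholium 3.5] and Torres [T] got around this by means of coverings. A semigroup is of *type $(N,\gamma)$* if its first $\gamma$ positive elements are multiples of $N$, the last of them is $2N\gamma$, and it contains $(2\gamma+1)N$.

**Theorem 1 ([T, §4.2]).** *Let $N$ be prime and let $H$ be a Weierstrass semigroup of type $(N,\gamma)$ and genus $g>(2N-1)(N\gamma+N-1)$. Then $\{n: Nn\in H\}$ is Weierstrass.*

From this Torres constructed non-Weierstrass semigroups with a given last gap. They are rare. For fixed genus and last gap, the construction gives at most one example for each prime $N$ and each semigroup of genus less than $g/6$, hence $O(1.09^g)$ examples by [Z]. The number of symmetric semigroups has order $2^{g/3}>1.25^g$ [Ba].

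More recently, Eisenbud and Schreyer [E-S] found an obstruction in free resolutions of a special shape, and showed that the least genus of a non-Weierstrass semigroup is $13$. Stevens [Ste] proved that the cone over $2n$ general self-associated points is a non-smoothable Gorenstein curve for $n>9$. A statement about general points does not decide the monomial case. Kaplan and Ye [K-Y] studied how frequent Weierstrass semigroups are, and showed that (BC) excludes only a set of density zero.

The aim of this paper is to show that non-Weierstrass semigroups have positive density among the symmetric ones. We need two definitions. Let $H$ have multiplicity $m\ge 2$, and for $w\ge1$ put
$$G=H\cap[m,2m),\qquad G_w=\{n\in G:\ n<m+w,\ n\ne w\}.$$

**Definition 1.** A *$w$-relation* is an equality
$$n_1+\dots+n_r=n_1'+\dots+n'_{r'}=h,\qquad r,r'\ge2,$$
with all terms in $G$, such that $h-w<2m$ and $h-w\notin H$.

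All terms of a $w$-relation lie in $G_w$. Indeed $n_1\le h-m<m+w$, and $n_1=w$ would give $h-w\in H$. A function $\lambda$ on $G_w$ *respects* the relation if $\sum\lambda(n_i)=\sum\lambda(n_i')$.

**Definition 2.** $H$ is *tight* if:

(a) $G$ generates $H$;

(b) for every field $K$ and every $w\ge1$, each function $\lambda:G_w\to K$ that respects all $w$-relations can be written $\lambda(n)=\alpha+\beta n$, with $\alpha=0$ if $w>m$.

We can now state the results.

**Theorem A.** *Let $H$ be a tight semigroup of multiplicity $m$.*

**(A1)** *Let $\mathcal R$ be a flat $K[[\varepsilon]]$-algebra of finite type with $\mathcal R/\varepsilon\mathcal R=K[H]$. Then $\operatorname{Spec}\mathcal R$ has a section along which the generic fibre has embedding dimension at least $\#G$. In particular $K[H]$ is not smoothable.*

**(A2)** *If $H=H(P)$ for a point $P$ of a curve $X$, then $X$ is rational and has a point of multiplicity $m$ and embedding dimension $\#G$. In particular $H$ is not Weierstrass.*

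**(A3)** *Suppose also that $H$ is symmetric with last gap $3m-1$. Then the rings $\mathcal O_X(X\setminus\{P\})$ with $H(P)=H$ are exactly the rings*
$$K\oplus QV\oplus Q^2W_Q\subset K[t].$$
*Here $Q$ is any monic polynomial of degree $m$, $W_Q=K[t]_{\le m-2}+QK[t]$, and $V$ is any space of polynomials with set of degrees $G-m$ such that $V\cdot V\subset W_Q$.*

**Theorem B.** *Fix $c\ge1$. There is $\kappa>0$ such that, for all large $g$, a proportion at least $\kappa$ of the semigroups of genus $g$ and last gap $2g-c$ are tight, have multiplicity $2g/3+O(1)$, and are not of type $(N,\gamma)$ for any $N\ge2$, $\gamma\ge1$.*

We do not prove that the non-Weierstrass proportion tends to $1$; see Remarks 4.3.

In Section 2 we construct tight semigroups with a given last gap. In Section 3 we prove Theorem A. In Section 4 we prove Theorem B and return to two matters raised in [T].

The linear conditions in Definition 2 are among those in Buchweitz's description of the first-order deformations of a monomial curve [B1]. The link between smoothings and Hurwitz's question is due to Pinkham [P]. The strategy of showing that all deformations keep a given shape goes back to [P] and [I-E], and a section of singular points is also the goal in [E-S]. The rings in (A3) are Gorenstein analogues of Mumford's [M], and are closely related to the cones in [Ste].

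**Conventions.** A curve is projective and integral, possibly singular, over an algebraically closed field $K$ of any characteristic. Intervals are intervals of integers. The multiplicity of $H$ is its least positive element, and $K[H]\subset K[t]$ is its semigroup ring.

## 2. Tight semigroups.

Let $\ell$ be a large integer. Choose $k\equiv\ell\pmod 3$ and a set $A_0$ from the following table.

| $k$ | $A_0$ |
|---|---|
| $-1$ | $\emptyset$ |
| $15$ | $\{0,1,2,4,8\}$ |
| $19$ | $\{0,1,2,4,8,12\}$ |

Two properties are checked by inspection:

(I) for $0\le s\le k$, we have $s\in A_0+A_0$ if and only if $k-s\notin A_0$;

(II) every element $a\ge2$ of $A_0\cup(k,\infty)$ is a sum of two smaller elements of this set.

Put $m=(\ell-k)/3$ and $\rho=m+k=\ell-2m$. The involution $a\mapsto\rho-a$ preserves $(k,m)$. For $B\subset(k,m)$ with $\rho\notin B+B$, set $A=A_0\cup B$ and
$$H_B=\{0\}\ \cup\ (m+A)\ \cup\ \{h\ge2m:\ \ell-h\notin\{0\}\cup(m+A_0)\}.$$

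**Lemma 2.1.** *$H_B$ is a numerical semigroup with last gap $\ell$. If $B$ is disjoint from exactly $j$ of the pairs $\{a,\rho-a\}$, $k<a<\rho/2$, then its genus $g$ satisfies*
$$2g-\ell=\begin{cases}2j+1,&\ell\text{ odd},\\ 2j+2,&\ell\text{ even}.\end{cases}$$

**Proof.** The gaps from $2m$ on are $\ell$ and the numbers $2m+k-a$ with $a\in A_0$. By (I), the latter are not sums of two positive elements of $H_B$. Nor is $\ell$: if both summands are less than $2m$ this would contradict $\rho\notin B+B$, and otherwise it would contradict the definition of $H_B$. So $H_B$ is a semigroup.

The number of $x\in[0,\ell]$ such that both $x$ and $\ell-x$ are gaps is $2g-\ell-1$. Such $x$ lie in $m+(k,m)$. They come from the $j$ pairs and, if $\ell$ is even, from $\rho/2$. $\square$

Now let $D\ge100$ and $m\ge100D$, and suppose that $(k,k+D]\subset B$. Then $0,1\in A$, the multiplicity of $H_B$ is $m$, and $G=m+A$. Put
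$$E=\{e>k:\ m+e\in H_B\},$$
so that $E\cap(k,m)=B$. Since $(2m+s-w)+(m+k+w-s)=\ell$, we have:

$(*)$ *If $k+w-s\in E$, then any equality between sums of at least two elements of $G$, with common value $2m+s$, is a $w$-relation.*

For $w>D$ put $Y=Y(w)=\min(\lfloor 2w/3\rfloor,\lfloor m/3\rfloor)$. Consider the following conditions on $B$.

**(P1)** Let $w>D$ and $\delta\ge1$, and let $x,x+\delta,y,y+\delta$ lie in $[0,Y]\setminus\{w-m\}$. Then there is $b\in[0,Y/2)$ with
$$b,\quad b+\delta,\quad k+w-x-\delta-b,\quad k+w-y-\delta-b\ \in E.$$

**(P2)** For $w>D$ and $2\le\delta\le Y/2$, there are at least four $b\in[Y/4,Y/2]$ with $b,\,b+1,\,b+\delta\in E$.

**(P3)** For $n\ge1$, $n\ne m$, there is $b\in A$ with $b\le m/7$ and $k+n-b\in E$.

**(P4)** For $s\in[D/2,3m/2]$, $s\ne\rho$, there is $b\in[2s/5,3s/5]$ with $b,\,s-b\in B$.

**Lemma 2.2.** *If (P1)–(P4) hold, then $H_B$ is tight.*

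**Proof.** We first check that $G$ generates. Let $h=2m+s\in H_B$ with $s\ge0$. If $s\le 3m/2$, then $s\in A+A$, by (I), by $(k,k+D]\subset B$, or by (P4). If $s>3m/2$, then $h-m$ or $h-m-1$ is a positive element of $H_B$, and we use induction.

Let $\lambda$ respect all $w$-relations. We regard it as a function on
$$A_w=G_w-m=\{a\in A:\ a<w,\ a\ne w-m\}.$$

Suppose first that $w\le D$. For $a\in A_w$ with $a\ge2$, write $0+a=u+v$ with $u,v<a$ by (II). Since $k+w-a\in E$, $(*)$ gives $\lambda(0)+\lambda(a)=\lambda(u)+\lambda(v)$. By induction $\lambda$ is affine. From now on $w>D$.

*Step 1: $\lambda$ is affine on $C=A_w\cap[0,Y]$.* Let $x,x+\delta,y,y+\delta\in C$ and take $b$ from (P1). Then $b,b+\delta\in B$, because $b+\delta<m$. Apply $(*)$ to $(x+\delta)+b=x+(b+\delta)$ and to the same equality with $y$. We get
$$\lambda(x+\delta)-\lambda(x)=\lambda(b+\delta)-\lambda(b)=\lambda(y+\delta)-\lambda(y).$$
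So on $C$ this difference depends only on $\delta$. Call it $\mu(\delta)$.

For $2\le\delta\le Y/2$, one of the four triples in (P2) avoids $w-m$ and therefore lies in $C$. It gives $\mu(\delta)=\mu(1)+\mu(\delta-1)$. Hence $\mu(\delta)=\delta\mu(1)$ for $\delta\le Y/2$.

The triple for $\delta=\lceil Y/4\rceil$ provides a point of $C$ in $[0,Y/2]$ and one in $[Y/2,Y]$, at distance at most $Y/2$. Every point of $C$ is within $Y/2$ of one of these two. So $\lambda(a)-a\mu(1)$ is constant on $C$.

*Step 2: $\lambda$ is affine on $A_w$.* Let $a\in A_w$ with $a>Y$. Then $n=w-a$ is positive and different from $m$. Take $b$ from (P3), and note that $b<n$.

We have $b<a/2$. Indeed, either $a>2w/3$ and $b<w-a$, or $a>m/3$ and $b\le m/7$.

The sum $s=a+b$ lies in $[D/2,3m/2]$, and $s\ne\rho$ because $2m+s\in H_B$. By (P4), $s=u+v$ with $u,v\in A$ and $u,v\le 3s/5<a$. By $(*)$, the elements $b,u,v$ lie in $A_w$ and
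$$\lambda(a)=\lambda(u)+\lambda(v)-\lambda(b).$$
Induction on $a$ completes the step. Thus $\lambda(n)=\alpha+\beta n$ on $G_w$.

*Step 3: $\alpha=0$ if $w>m$.* Choose $i\in\{0,1\}$ such that $n=w-m-i$ is positive and different from $m$. Take $b$ from (P3) and put $s=m+i+b$. Again $s\ne\rho$, so (P4) gives $s=u+v$ with $u,v\in A$. By $(*)$,
$$m+(m+i)+(m+b)=(m+u)+(m+v)$$
is a $w$-relation. It yields $3\alpha=2\alpha$. $\square$

**Lemma 2.3.** *For each $j\ge0$ there is $D$ with the following property for all large $\ell$. Discard any $j$ of the pairs $\{a,\rho-a\}$ with $k+D<a<\rho/2$. Form $B$ from $(k,k+D]$ and one element of each remaining pair, chosen by independent fair coins. Then $H_B$ is tight with probability at least $3/4$.*

**Proof.** Condition (P3) holds with $b=0$ when $n\le D$ or $n>3m$. Conditions (P1) and (P2) do not depend on $w$ once $w>3m$. So we need only consider $D<n\le3m$ and $w\le3m+1$.

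Each remaining instance of (P1)–(P4) follows from an event of this form:

*for at least four $b$ in an interval $J$, all of $\varphi_1(b),\dots,\varphi_r(b)$ lie in $E$.*

Here $r\le4$ and $\varphi_i(b)=\pm b+\text{const}$. For (P3) we take $J=[0,\min(n-1,m/7)]$ and the forms $b$, $k+n-b$. Directly from the statements of (P1)–(P4):

1. no two of the forms have sum identically equal to $\rho$ (this is the reason for excluding $w-m$, $n=m$ and $s=\rho$);
2. all the forms exceed $k$ when $b\in J$ and $b>k$;
3. $\#J\ge D/20$, and either $\#J\ge m/20$ or all the forms are less than $m-D$ on $J$;
4. there are $O(l^4)$ instances with $\#J=l$, with an absolute constant.

Let $Z$ be the set of integers $e>k$ that lie in $E$ for no outcome of the coins. Apart from at most $2j+1$ elements, $Z$ is contained in $[m-D,m+k]\cup\{2m+k\}$. Every other $e>k$ either always lies in $E$ or is decided by one coin.

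Remove from $J$ each $b$ such that $b\le k$, or some $\varphi_i(b)\in Z$, or two of the values $\varphi_i(b)$ have sum $\rho$. If $D$ is large in terms of $j$, and $m$ in terms of $D$, then by 1 and 3 at least half of $J$ remains.

For a remaining $b$, the event that all $\varphi_i(b)$ lie in $E$ has probability at least $1/16$ and depends on at most four coins. Each coin is relevant to at most eight values of $b$. So we can greedily select at least $\#J/64$ values of $b$ with independent events. Splitting them into four groups shows that the instance fails with probability at most $4(15/16)^{\lfloor\#J/256\rfloor}$.

By 3 and 4, the total probability of failure is
$$O\Big(\sum_{l\ge D/20}l^4(15/16)^{\lfloor l/256\rfloor}\Big).$$
This is less than $1/4$ for large $D$. Now apply Lemma 2.2. $\square$

## 3. Proof of Theorem A.

Let $H$ be tight. Let $\mathcal R$ be a $K[\varepsilon]$-algebra in which $\varepsilon$ is not a zero divisor, with $\mathcal R/\varepsilon\mathcal R=K[H]$. Fix lifts $f_n\in\mathcal R$ of $t^n$ for $n\in G$, and put
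$$L=\varprojlim_i\ (\mathcal R/\varepsilon^i\mathcal R)[1/f_m].$$
The $i$-th ring in this limit is flat over $K[\varepsilon]/(\varepsilon^i)$ and reduces to $K[t,t^{-1}]$. Hence for every lift $T\in L$ of $t$ we have
$$L=K[T,T^{-1}][[\varepsilon]].$$
We use the same letter for an element of $\mathcal R$ and its image in $L$.

**Lemma 3.1.** *If $f\in\mathcal R$ and $f\equiv\varepsilon^iu(T)\pmod{\varepsilon^{i+1}L}$ with $u\in K[t,t^{-1}]$, then $u\in K[H]$.*

**Proof.** This is clear for $i=0$. If $i>0$, then $f\in\varepsilon\mathcal R$, since $K[H]\to K[t,t^{-1}]$ is injective. Divide by $\varepsilon$ and use induction. $\square$

**Lemma 3.2.** *There are a lift $T$ of $t$, a monic $Q\in K[[\varepsilon]][T]$ of degree $m$, and elements $c_n\in\varepsilon K[[\varepsilon]]$, $p_n\in K[T][[\varepsilon]]$ such that*
$$f_n=c_n+Qp_n\qquad(n\in G).\tag{1}$$
*Modulo $\varepsilon$ we have $Q\equiv T^m$ and $p_n\equiv T^{n-m}$.*

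**Proof.** Equation (1) can be solved modulo $\varepsilon$. Suppose it is solved modulo $\varepsilon^i$, $i\ge1$, with $c_n,Q,p_n$ polynomials. We alter the data by multiples of $\varepsilon^i$ so as to solve it modulo $\varepsilon^{i+1}$. The lemma then follows on passing to the limit.

Put $x_n=f_n-c_n$ and write
$$x_n\equiv Qp_n+\varepsilon^i\sum_w\lambda_w(n)\,T^{n-w}\pmod{\varepsilon^{i+1}},\tag{2}$$
where the sum is finite. Terms of exponent at least $m$ can be absorbed into $p_n$, and the term of exponent $0$ into $c_n$. So we may assume that $\lambda_w(n)=0$ unless $w\ge1$ and $n\in G_w$.

**Claim.** *Each $\lambda_w$ respects the $w$-relations.*

Take an equality $\sum n_\nu=\sum n'_\nu=h$ in $G$, with at least two terms on each side. Put
$$\Delta=\sum_w\Big(\sum_\nu\lambda_w(n_\nu)-\sum_\nu\lambda_w(n'_\nu)\Big)T^{h-w}.$$
We show that for $l=1,\dots,i$ there are $f\in\mathcal R$ and $u\in K[\varepsilon,T]$ with
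$$f\equiv\varepsilon^lQ^2u+\varepsilon^i\Delta\pmod{\varepsilon^{i+1}}.\tag{3}$$
For $l=1$ take $f=\prod x_{n_\nu}-\prod x_{n'_\nu}$ and use (2).

Suppose (3) holds for some $l<i$, and let $u_0$ be the value of $u$ at $\varepsilon=0$. By Lemma 3.1, all exponents of $T^{2m}u_0$ belong to $H$. They are at least $2m$, so each is a sum of at least two elements of $G$. Hence there is a linear combination $\Phi$ of products of at least two $x_n$ which reduces to $T^{2m}u_0$.

By (2), $\Phi\equiv Q^2v\pmod{\varepsilon^i}$ for a polynomial $v\equiv u\pmod\varepsilon$. Since $l\ge1$, we get $\varepsilon^l\Phi\equiv\varepsilon^lQ^2v\pmod{\varepsilon^{i+1}}$. So $f-\varepsilon^l\Phi$ satisfies (3) with $l+1$ in place of $l$, and with the same $\Delta$.

For $l=i$, Lemma 3.1 shows that all exponents of $T^{2m}u_0+\Delta$ belong to $H$. The coefficient of $T^{h-w}$ in $\Delta$ therefore vanishes when $h-w<2m$ and $h-w\notin H$. This proves the Claim.

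By tightness, $\lambda_w(n)=\alpha_w+\beta_wn$ on $G_w$, with $\alpha_w=0$ for $w>m$. We take $\alpha_w=\beta_w=0$ when $\lambda_w=0$. Define a new lift and a new monic polynomial by
$$\widetilde T=T+\varepsilon^i\sum_{w\ge1}\beta_wT^{1-w},\qquad \widetilde Q(z)=Q(z)+\varepsilon^i\sum_{w=1}^m\alpha_wz^{m-w}.$$
Then
$$\widetilde Q(\widetilde T)\,p_n(\widetilde T)\equiv Q(T)p_n(T)+\varepsilon^i\sum_{w\ge1}(\alpha_w+\beta_wn)\,T^{n-w}\pmod{\varepsilon^{i+1}}.$$
Compare this with (2). Modulo $\varepsilon^{i+1}$, the difference $x_n-\widetilde Q(\widetilde T)p_n(\widetilde T)$ is a combination of terms $\varepsilon^i\widetilde T^{\,n-w}$ with $n\notin G_w$. Their exponents are $0$ or at least $m$, so they can be absorbed into $c_n$ and $p_n$. $\square$

**Proof of Theorem A. (A1):** Put $S=K[T][[\varepsilon]]$. The $K[[\varepsilon]]$-module $S/QS$ is free, with basis $1,T,\dots,T^{m-1}$. The $f_n$ generate $\mathcal R$ modulo every power of $\varepsilon$. So by (1), $\mathcal R$ maps into the closed subring $K[[\varepsilon]]+QS$ of $L$.

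Reduction modulo $Q$ now gives a section $\mathcal R\to K[[\varepsilon]]$. If $I$ is its kernel, we obtain a map
$$I/I^2\longrightarrow QS/Q^2S\cong S/QS,\qquad f_n-c_n\mapsto p_n.$$
The classes of the $p_n$ are linearly independent, since modulo $\varepsilon$ they are distinct elements of the basis. Hence the generic fibre has embedding dimension at least $\#G\ge2$ at the section. Its dimension there is at most one, by semicontinuity, so it is singular.

**(A2):** Let $R=\mathcal O_X(X\setminus\{P\})$, and let $R_d\subset R$ consist of the functions of pole order at most $d$. Take $\mathcal R=\bigoplus_{d\ge0}R_d$, with $\varepsilon$ the element $1\in R_1$. Leading coefficients at $P$ identify $\mathcal R/\varepsilon\mathcal R$ with $K[H]$.

In Lemma 3.2 choose $f_n$ and the first lift $T$ homogeneous, of degrees $n$ and $1$. Then only $w=i$ occurs in (2), and all the corrections are homogeneous. So $Q$ and $p_n$ are forms in $\varepsilon,T$ of degrees $m$ and $n-m$, and $c_n\in K\varepsilon^n$. In particular $p_m=1$.

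We obtain a graded homomorphism $\mathcal R\to K[\varepsilon,T]$. Setting $\varepsilon=1$ and $T=t$ gives a homomorphism $R\to K[t]$ which sends a function of pole order $d$ to a polynomial of degree $d$. It is injective with finite-dimensional cokernel. Thus $K[t]$ is the normalization of $R$, and $X$ is rational.

The elements $Qp_n$ generate $R$. They generate a maximal ideal $\mathfrak m$ with $\mathfrak mK[t]=QK[t]$, so the corresponding point has multiplicity $\deg Q=m$. They are independent modulo $Q^2K[t]$, so they form a basis of $\mathfrak m/\mathfrak m^2$.

**(A3):** Keep this notation and let $V$ be the span of the $p_n$. Every integer $h\ge2m$ other than $3m-1$ is a sum of at least two elements of $G$. Hence $R\cap Q^2K[t]=Q^2W$, where $W$ has elements of every degree except $m-1$. So $W$ is a hyperplane containing $K[t]_{\le m-2}$, and $R=K\oplus QV\oplus Q^2W$.

The ring $R$ acts on $K[t]/W$ through a character $\chi$. The ideal of $K[t]$ generated by all $f-\chi(f)$ lies in $W$. It therefore has no element of degree $m-1$, and must be generated by $Q-\chi(Q)$.

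For $n\in G$ with $n>m$, it follows that $\chi(Q)p_n$ is constant modulo $Q-\chi(Q)$. As $0<\deg p_n<m$, this forces $\chi(Q)=0$. Hence $W=W_Q$, and $V\cdot V\subset W_Q$ because $R$ is a ring.

Conversely, for any $Q$ and $V$ as in the statement, $K\oplus QV\oplus Q^2W_Q$ is a subring of $K[t]$ with set of degrees $H$. Adding the point $t=\infty$ to its spectrum gives $(X,P)$. $\square$

**Remark 3.3.** In (A3), $V$ is a maximal isotropic subspace of $K[t]_{<m}$ for the form $\operatorname{Res}_\infty(uv\,dt/Q)$. Suppose the characteristic is not $2$. For fixed $Q$, the possible $V$ form a Schubert cell of the orthogonal Grassmannian, of dimension
$$d(H)=\#\{(n,n')\in G^2:\ n<n',\ n+n'\ge3m\}.$$
The pointed curve determines $(Q,V)$ up to an affine change of $t$. So the pointed curves with semigroup $H$ form one irreducible family, with $m-2+d(H)$ moduli.

## 4. Hurwitz's question.

### 4.1. Semigroups with a given last gap.

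We use two known facts about the semigroups that are maximal among those with last gap $\ell$. They have genus $\lceil(\ell+1)/2\rceil$ [F-G-H], and their number is $O(2^{\ell/6})$ [Ba]. (For counts with last gap $2g-c$, see also [Se].)

**Lemma 4.1.** *Fix $c\ge1$ and put $j=\lfloor(c-1)/2\rfloor$. The number of semigroups of genus $g$ and last gap $\ell=2g-c$ is $O(g^j2^{g/3})$.*

**Proof.** Each is obtained from a maximal one by removing $j$ elements less than $\ell$. $\square$

**Proof of Theorem B.** Let $\ell$ and $j$ be as above, and take $D$ from Lemma 2.3. The number $M$ of pairs in that lemma satisfies
$$M\ge \rho/2-k-D-1\ge \ell/6-D-14.$$
The choices of discarded pairs and of coins give $\binom Mj2^{M-j}$ distinct semigroups $H_B$. By Lemma 2.1 they have genus $g$ and last gap $\ell$. Their multiplicity is $m=(\ell-k)/3$.

At least three quarters of them are tight, and at least half do not contain $3m/2$. So at least a quarter have both properties. This is at least a positive constant times $g^j2^{g/3}$ semigroups, which by Lemma 4.1 is a positive proportion.

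Let $N\ge2$. These semigroups begin with $m,m+1$, so they are not of type $(N,\gamma)$ with $\gamma\ge2$. Type $(N,1)$ would require $m=2N$ and $3m/2\in H_B$. $\square$

If $c=1$ and $3\mid g$, then $k=-1$, so (A3) applies to all the semigroups just obtained.

### 4.2. Buchweitz's criterion and singular curves.

Torres asked in [T] whether a non-Weierstrass semigroup satisfying (BC) must be of some type $(N,\gamma)$. We disregard $N=1$ and $\gamma=0$, since every semigroup has such types. He also raised the problem of obstructions for singular curves. Theorems A and B, with [O] and [O-S], give the following.

**Corollary 4.2.** *For large $g$, a positive proportion of the symmetric semigroups of genus $g$, and of the quasi-symmetric ones, have all these properties in every characteristic:*

(i) *they satisfy (BC) and are of no type $(N,\gamma)$ with $N\ge2$, $\gamma\ge1$;*

(ii) *they are not Weierstrass, and their semigroup rings are not smoothable;*

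(iii) *they occur on no curve of positive geometric genus, and on no curve with only planar singularities.* $\square$

**Remarks 4.3.** (i) The constant $\kappa$ obtained here is very small, because the first $D$ or so generators are prescribed.

(ii) Tightness alone cannot give proportion $1$. Definition 2 imposes real conditions on the first generators, and these fail for a positive proportion of symmetric semigroups. Whether almost all symmetric semigroups are non-Weierstrass is not settled here.
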